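\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}[1]{\mathbf{u}_{#1}}
\newcommand{\hu}[1]{\hat{\mathbf{u}}_{#1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\hx}{\hat{\mathbf{x}}}
\newcommand{\hy}{\hat{\mathbf{y}}}
\newcommand{\lu}{\ell_{\mathbf{u}}}
\newcommand{\Sym}{\mathcal{S}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[An exchange lemma for the universal $k$-Bruhat order]
{An exchange lemma for the monoid of the universal $k$-Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E14, 06A07, 20M05}
\keywords{Bruhat order, nil-Coxeter monoid, exchange condition, Schubert
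polynomial}

\begin{abstract}
Bergeron and Sottile encoded the chains of the universal $k$-Bruhat order
on $\Sym_\infty$ in a monoid $\Mon$ given by generators and relations.
We give a short proof of their theorem that $\Mon$ acts faithfully and that
its nonzero elements correspond to permutations.
The proof rests on an exchange lemma, which we obtain by considering a word
whose indices have the largest possible sum.
We assume no earlier results on the $k$-Bruhat order.
The existence of the rank function and the universal property follow from
the same argument.
\end{abstract}

\maketitle

\section{Introduction}

Write $\Sym_\infty$ for the union of the symmetric groups $\Sym_n$, and
$\ell(u)$ for the number of inversions of $u\in\Sym_\infty$.
The Schubert polynomials ${\mathfrak S}_u$ of Lascoux and
Sch\"utzenberger~\cite{LS} are indexed by this group.
By Monk's rule~\cite{Mac}, the product ${\mathfrak S}_u(x_1+\cdots+x_k)$ is
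the sum of the ${\mathfrak S}_w$ for which
$$
  w=u(i\;j)\ \text{ with }\ i\le k<j,
  \qquad\text{and}\qquad \ell(w)=\ell(u)+1 .
$$
These pairs $u\lessdot_k w$ are the covers of the {\sl $k$-Bruhat order}
$\le_k$, whose chains govern the multiplication of Schubert polynomials by
Schur polynomials.
Bergeron and Sottile~\cite{BS98} combined the orders $\le_k$ into the
{\sl universal $k$-Bruhat order}, also called the Grassmannian Bruhat order:
$$
  \eta\preceq\zeta\quad\iff\quad
  u\le_k\eta u\le_k\zeta u\ \text{ for some $u$ and $k$}.
$$

To describe its chains, they introduced in~\cite{BS99} the monoid with zero
$\Mon$ generated by symbols $\bu{\alpha\beta}$, for integers
$0<\alpha<\beta$, with the relations
\begin{equation}\label{rel}
\begin{array}{cll}
(1)&\bu{\beta\gamma}\bu{\gamma\delta}\bu{\alpha\gamma}\equiv
    \bu{\beta\delta}\bu{\alpha\beta}\bu{\beta\gamma}
   &\text{for }\alpha<\beta<\gamma<\delta,\\
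(2)&\bu{\alpha\gamma}\bu{\gamma\delta}\bu{\beta\gamma}\equiv
    \bu{\beta\gamma}\bu{\alpha\beta}\bu{\beta\delta}
   &\text{for }\alpha<\beta<\gamma<\delta,\\
(3)&\bu{\alpha\beta}\bu{\gamma\delta}\equiv\bu{\gamma\delta}\bu{\alpha\beta}
   &\text{for }\beta<\gamma\text{ or }\alpha<\gamma<\delta<\beta,\\
(4)&\bu{\alpha\gamma}\bu{\beta\delta}\equiv
    \bu{\beta\delta}\bu{\alpha\gamma}\equiv0
   &\text{for }\alpha\le\beta<\gamma\le\delta,\\
(5)&\bu{\beta\gamma}\bu{\alpha\beta}\bu{\beta\gamma}\equiv
    \bu{\alpha\beta}\bu{\beta\gamma}\bu{\alpha\beta}\equiv0
   &\text{for }\alpha<\beta<\gamma.
\end{array}
\end{equation}
Each generator has an associated linear operator on $\Q\Sym_\infty$,
\begin{equation}\label{op}
  \hu{\alpha\beta}\,\zeta\ =\
  \begin{cases}
    (\alpha\;\beta)\zeta&\text{if $(\alpha\;\beta)\zeta$ covers $\zeta$ in
      $\preceq$},\\
    0&\text{otherwise}.
  \end{cases}
\end{equation}
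For a word $\bx$ in the generators, let $\hx$ be the corresponding
composition of operators.
We give a new proof of the main theorem of~\cite{BS99}.

\begin{thm}[Bergeron--Sottile]\label{main}\mbox{ }
\begin{enumerate}
\item[(a)] For each $\zeta\in\Sym_\infty$ there are $u$ and $k$ with
$u\le_k\zeta u$, and the number $\lu(\zeta)=\ell(\zeta u)-\ell(u)$ is the
same for all of them.
\item[(b)] The relations~\eqref{rel} hold among the $\hu{\alpha\beta}$.
Two words $\bx,\by$ have $\hx=\hy$ exactly when $\hx1=\hy1$.
\item[(c)] The representation $\bx\mapsto\hx$ of $\Mon$ is faithful.
\item[(d)] Evaluation at the identity, $\bx\mapsto\hx1$, is a bijection from
$\Mon$ to $\Sym_\infty\cup\{0\}$.
\item[(e)] The relation $\preceq$ is a partial order with rank function
$\lu$, and $\eta\preceq\zeta$ exactly when $\zeta=\hx\eta$ for some
$\bx\in\Mon$.
If $u\le_k\zeta u$, then $[1,\zeta]_\preceq\cong[u,\zeta u]_k$.
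If $\eta\preceq\zeta$, then
$[\eta,\zeta]_\preceq\cong[1,\zeta\eta^{-1}]_\preceq$.
\item[(f)] The words $\bx$ with $\hx1=\zeta$ are in bijection with the
maximal chains of $[1,\zeta]_\preceq$.
\end{enumerate}
\end{thm}

\begin{rem}
Definition~\eqref{op} is the one used in Section~3 of~\cite{BS99} and
in~\cite{CM}.
Display~(1.2) of the arXiv version of~\cite{BS99} asks only that $\lu$
increase by one.
There the condition $\zeta\preceq(\alpha\;\beta)\zeta$ must be understood.
Indeed, $(1\;2)$ has rank $1$ and $(1\;3)(1\;2)$ has rank $2$, so without it
$\hu{13}\hu{12}$ would be nonzero, contrary to relation~(4).
\end{rem}

The only earlier proof we know is the original one, which later accounts
such as~\cite{BB,CM} quote.
It takes from~\cite{BS98} a criterion for $u\le_kw$, a greedy construction of
a distinguished chain, and the theorem that $[u,w]_k$ depends only on
$wu^{-1}$.
One induction, in four cases, then joins every chain to the distinguished
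one.
A second induction, with its own cases and subcases, reduces every vanishing
composition to $0$.

We use none of these results.
In Section~2 we show, from the relations alone, that $\Mon$ has at most one
nonzero element for each permutation.
In Section~3 we check that $\Mon$ acts on each $k$-Bruhat order and that
every permutation occurs, and we deduce Theorem~\ref{main}.
Vanishing compositions need no separate treatment.
Section~4 states an open problem.

Some of the ingredients are borrowed.
Passing from an exchange property to the connectivity of words is the
classical argument for Coxeter groups~\cite{Mat}, \cite[Chapter~3]{BjBr}, and
comparing words by the sum of their indices is a familiar device in that
setting.
The runs of Section~2 already occur in~\cite{BS99}, as segments of the
distinguished chain.
The pairs we call bridges are the steps of the BCFW bridge
construction~\cite[\S3.2]{ABCGPT}.
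Williams~\cite{Wil} and Karpman~\cite{Kar} studied local moves in that
context.

\section{Words in the monoid $\Mon$}

In the nil-Coxeter monoid, a nonzero word can be rewritten to begin with any
left descent of its permutation.
By induction, the permutation then determines the element.
We prove the analogous statements for $\Mon$.

The {\sl letters} of a word
$\bx=\bu{a_1b_1}\cdots\bu{a_nb_n}$ are read from left to right, and its
{\sl indices} are the numbers $a_i,b_i$.
Put $|\bx|=n$ and $\pi(\bx)=(a_1\;b_1)\cdots(a_n\;b_n)$.
A word is {\sl nonzero} if $\bx\not\equiv0$, in which case so are all its
factors.
A {\sl move} is an application of (1), (2), or (3) to a factor.
Thus two nonzero words are equivalent exactly when a sequence of moves joins
them.
Moves preserve $|\bx|$ and the set of indices, so the class of a nonzero word
is finite.
They also preserve $\pi(\bx)$, since both sides of (1) give the cycle
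$(\alpha\;\delta\;\beta\;\gamma)$ and both sides of (2) give its inverse.

In the letter $\bu{ab}$, give $a$ the sign $+$ and $b$ the sign $-$.
The {\sl signature} of an index in a word is the sequence of its signs.
In both (1) and (2) the signatures are as follows.
$$
\begin{array}{l|cccc}
 &\alpha&\beta&\gamma&\delta\\ \hline
 \text{left side}&+&+&{-}{+}{-}&-\\
 \text{right side}&+&{+}{-}{+}&-&-
\end{array}
$$
Hence a move preserves the first and last sign of each signature.
It also neither creates nor destroys a factor ${+}{+}$ or ${-}{-}$ of a
signature.

On words with all indices less than $N$, {\sl reflection} is the substitution
$\bu{ab}\mapsto\bu{N-b,\,N-a}$.
It interchanges (1) and (2), preserves (3)--(5), and changes every sign.
So it takes nonzero words to nonzero words and respects equivalence.

The {\sl weight} of $\bx$ is $\sum_i(a_i+b_i)$.
For $\alpha<\beta<\gamma$ and $\beta<\delta$, relations (2), (5), and (1) say
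that
\begin{equation}\label{raise}
 \bu{\beta\delta}\bu{\alpha\beta}\bu{\beta\gamma}\ \equiv\
 \begin{cases}
  \bu{\alpha\delta}\bu{\delta\gamma}\bu{\beta\delta}&\text{if }\delta<\gamma,\\
  0&\text{if }\delta=\gamma,\\
  \bu{\beta\gamma}\bu{\gamma\delta}\bu{\alpha\gamma}&\text{if }\delta>\gamma.
 \end{cases}
\end{equation}
In the first and last cases this replacement strictly increases the weight.

We say that two letters {\sl commute} if (3) applies to them.
Commuting letters share no index.
If $\bu{ab}$ and $\bu{cd}$ do not commute, then $b=c$, or $a=d$, or (4)
applies to them.
A {\sl run ending at $q$} is a word
$$
 \br\ =\ \bu{c_0c_1}\bu{c_1c_2}\cdots\bu{c_{m-1}c_m},
 \qquad m\ge1,\quad c_m=q.
$$

\begin{lem}\label{slide}
Let $\br$ be a run as above, and suppose that $a\ne q$ and
$\bu{ab}\br\not\equiv0$.
Then one of the following holds.
\begin{enumerate}
\item[(i)] $\bu{ab}$ commutes with every letter of $\br$.
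\item[(ii)] $b=c_0$, so that $\bu{ab}\br$ is a run ending at $q$.
\item[(iii)] $a=c_i$ for some $0<i<m$, and $\bu{ab}$ commutes with the first
$i-1$ letters of $\br$.
\end{enumerate}
In case {\rm(iii)}, commutations produce the factor
$\bu{c_ib}\bu{c_{i-1}c_i}\bu{c_ic_{i+1}}$, to which~\eqref{raise} applies.
\end{lem}

\begin{proof}
If (i) fails, move $\bu{ab}$ to the right until it meets the first letter
$\bu{c_{i-1}c_i}$ with which it does not commute.
Their product is nonzero, so $b=c_{i-1}$ or $a=c_i$.
If $b=c_{i-1}$ then $i=1$, because $b$ is not an index of any letter that was
passed.
If $a=c_i$ then $i<m$, because $a\neq q$.
\end{proof}

\begin{lem}\label{runs}
Let $\bx$ be a nonzero word.
\begin{enumerate}
\item[(a)] Every signature in $\bx$ alternates.
\item[(b)] If the first sign of $q$ in $\bx$ is $-$, then $\bx$ is equivalent
to a word that begins with a run ending at $q$.
\end{enumerate}
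\end{lem}

\begin{proof}
We prove (b) and show that no signature contains ${-}{-}$.
Reflection then excludes ${+}{+}$.
Both statements are invariant under moves, so we may assume that $\bx$ has
the largest weight in its class.

Choose a letter $\bu{sq}$ of $\bx$ and regard it as a run ending at $q$.
Let $\bu{ab}$ be the letter just to the left of the run.
If $a\ne q$, apply Lemma~\ref{slide}.
Case (iii) is impossible, since commutations preserve the weight, and
\eqref{raise} would then give either $0$ or a word of larger weight.
So we can move $\bu{ab}$ across the run or add it to the run.
In both cases $b\ne q$.

Repeat this until we meet a letter with $a=q$ or the run reaches the left end
of the word.
In the first event, the occurrence of $q$ preceding the chosen one has
sign~$+$.
In the second, the chosen occurrence was the first.
Thus ${-}{-}$ does not occur, and choosing the first occurrence of $q$
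gives~(b).
\end{proof}

\begin{lem}[Exchange]\label{exchange}
Let $p<q$ be indices of a nonzero word $\bx$, with first signs $+$ and $-$
respectively.
If no index of $\bx$ lies strictly between $p$ and $q$, then
$\bx\equiv\bu{pq}\by$ for some word $\by$.
\end{lem}

\begin{proof}
The letter $\bu{pq}$ commutes with every letter that has no index in $[p,q]$.
So it suffices to find a word equivalent to $\bx$ in which the first letter
containing $p$ or $q$ is $\bu{pq}$.

By reflection, we may assume that the first such letter of $\bx$
contains~$p$.
Then $\bx=\bz\,\bu{pd}\,\bz'$, where $d\ge q$ and $\bz$ contains neither $p$
nor~$q$.
If $d=q$ we are done.
Otherwise $q$ has first sign $-$ in $\bz'$, and by Lemma~\ref{runs}(b) we may
assume that $\bz'$ begins with a run $\br$ ending at $q$.

Apply Lemma~\ref{slide} to $\bu{pd}\br$.
Since $c_0\le c_{m-1}\le p<q<d$, cases (i) and (ii) are impossible.
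Hence $p=c_i$ with $0<i<m$, and necessarily $i=m-1$.
Write $\br=\br'\bu{cp}\bu{pq}$.
By (iii) and~\eqref{raise},
$$
 \bu{pd}\,\br\ \equiv\ \br'\,\bu{pd}\bu{cp}\bu{pq}
 \ \equiv\ \br'\,\bu{pq}\bu{qd}\bu{cq}.
$$
As $\br'$ contains neither $p$ nor $q$, this gives the required word.
\end{proof}

For example, take $p=3$ and $q=4$ in $\bu{35}\bu{23}\bu{12}\bu{24}$.
We first form the run $\bu{13}\bu{34}$ and then make the exchange:
$$
 \bu{35}\,\underline{\bu{23}\bu{12}\bu{24}}\ \equiv\
 \underline{\bu{35}\bu{13}\bu{34}}\,\bu{23}\ \equiv\
 \bu{34}\bu{45}\bu{14}\bu{23}.
$$

A {\sl bridge} of $\zeta\in\Sym_\infty$ is a pair $p<q$ such that
$\zeta^{-1}(p)>p$, $\zeta^{-1}(q)<q$, and $\zeta$ fixes every integer strictly
between $p$ and $q$.
Every $\zeta\ne1$ has a bridge.
Indeed, $\zeta^{-1}$ raises the smallest point that it moves and lowers the
largest, so some raised point is followed, among the moved points, by a
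lowered one.

\begin{thm}\label{unique}
If $\bx$ and $\bx'$ are nonzero words with $\pi(\bx)=\pi(\bx')$, then
$\bx\equiv\bx'$.
\end{thm}

\begin{proof}
Let $\zeta=\pi(\bx)$.
We compute $\zeta^{-1}(i)$ by applying the transpositions of $\bx$ to $i$,
from left to right.
Suppose a letter $\bu{ab}$ raises the current value from $a$ to $b$.
By Lemma~\ref{runs}(a), the next letter containing $b$, if there is one, gives
it the sign $+$ and so raises the value again.
In the same way, a value that has been lowered can only be lowered further.
Therefore the indices of $\bx$ are exactly the points moved by $\zeta$, and
an index $i$ has first sign $+$ exactly when $\zeta^{-1}(i)>i$.
The same is true of $\bx'$.

If $\zeta=1$, both words are therefore empty.
Otherwise let $p<q$ be a bridge of $\zeta$.
Lemma~\ref{exchange} gives $\bx\equiv\bu{pq}\by$ and $\bx'\equiv\bu{pq}\by'$.
The words $\by$ and $\by'$ are nonzero and have the same permutation, so
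$\by\equiv\by'$ by induction on $|\bx|$.
\end{proof}

\section{The action of $\Mon$ on the $k$-Bruhat orders}

Fix $k$.
In the one-line notation of a permutation $w$, call the first $k$ entries the
{\sl left block} and the others the {\sl right block}.
Suppose that $a<b$ and that $a$ stands to the left of $b$ in $w$.
Counting inversions gives
$$
 \ell\big((a\;b)w\big)\ =\ \ell(w)+1+2e,
$$
where $e$ is the number of entries between $a$ and $b$ in both value and
position.
So the covers of $w$ in $\le_k$ are the permutations $(a\;b)w$ for which
$a<b$, $a$ is in the left block, $b$ is in the right block, and $e=0$.

As in~\cite{CM}, let words act on $\Sym_\infty\cup\{0\}$, rightmost letter
first, by
$$
 \bu{ab}\bullet_kw\ =\
 \begin{cases}
  (a\;b)w&\text{if }w\lessdot_k(a\;b)w,\\
  0&\text{otherwise},
 \end{cases}
 \qquad\quad \bu{ab}\bullet_k0=0.
$$
Then $u\le_kw$ exactly when $\bx\bullet_ku=w$ for some word $\bx$, and every
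such word has $\pi(\bx)=wu^{-1}$.

\begin{lem}\label{action}
This action respects the relations~\eqref{rel}, so it is an action of $\Mon$.
\end{lem}

\begin{proof}
Apply the transpositions of $\bx$ to $u$, from right to left.
Say that $\bx$ {\sl fits} $u$ if each letter $\bu{ab}$ finds $a$ in the left
block and $b$ in the right block.
Equivalently, all signatures alternate, and each index of $\bx$ starts in the
left or right block according as its last sign is $+$ or $-$.
If $\bx$ fits $u$, every step increases the length by at least one.
Hence $\bx\bullet_ku$ equals $\pi(\bx)u$ if
$$
 \bx\text{ fits }u\qquad\text{and}\qquad
 \ell\big(\pi(\bx)u\big)=\ell(u)+|\bx|,
$$
and it equals $0$ otherwise.
Moves affect neither these conditions nor $\pi(\bx)$, so (1)--(3) hold.

The words in (5), and those in (4) with $\alpha=\beta$ or $\gamma=\delta$,
have a signature that does not alternate, so they act as $0$.
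There remains (4) with $\alpha<\beta<\gamma<\delta$.
Its two words act in the same way, by the criterion above.
Suppose $\bu{\beta\delta}\bu{\alpha\gamma}$ fits $u$, so that $\alpha,\beta$
are in the left block and $\gamma,\delta$ are in the right block.
If $\beta$ stands to the right of $\alpha$, then it stands between $\alpha$
and $\gamma$, and the first step is not a cover.
Otherwise, after the first step $\gamma$ stands between $\beta$ and $\delta$,
and the second step is not a cover.
\end{proof}

The next lemma is a variant of~\cite[Theorem 3.1.5]{BS98}.
Bridges give a direct proof.

\begin{lem}\label{exist}
For every $\zeta\in\Sym_\infty$ there are $u$ and $k$ with $u\le_k\zeta u$.
\end{lem}

\begin{proof}
We may assume that $1\ne\zeta\in\Sym_n$.
Let $u\in\Sym_n$ list first the $k$ numbers $a$ with $\zeta(a)>a$ and then the
remaining numbers, each group in decreasing order.
Then $w=\zeta u$ satisfies
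\begin{equation}\label{ineq}
 u(i)\le w(i)\ \text{ for }i\le k,\qquad u(j)\ge w(j)\ \text{ for }j>k.
\end{equation}
We show by induction on $\ell(w)$ that $u\le_kw$ for every $w\in\Sym_n$
satisfying~\eqref{ineq}.

If $w\ne u$, let $p<q$ be a bridge of $wu^{-1}$, and write $q=w(i)$ and
$p=w(j)$.
Then $u(i)<q$ and $u(j)>p$, so $i\le k<j$.
Since $wu^{-1}$ moves both $u(i)$ and $u(j)$, we have in fact $u(i)\le p$ and
$u(j)\ge q$.
Thus $w'=(p\;q)w$ also satisfies~\eqref{ineq}.

A value $c$ with $p<c<q$ has the same position in $u$, $w$, and $w'$.
As $u(i)<c<u(j)$ and $u$ decreases on each of the two groups, this position
is less than $i$ or greater than $j$.
Hence $w'\lessdot_kw$, and $u\le_kw'$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemmas~\ref{action} and~\ref{exist}, every $\zeta\in\Sym_\infty$ is the
permutation of a nonzero element of $\Mon$.
By Theorem~\ref{unique} this element is unique.
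Call it $\bmm_\zeta$.
Lemma~\ref{action} now gives, for all $u$ and $k$,
\begin{equation}\label{key}
 u\le_k\zeta u\quad\iff\quad\bmm_\zeta\bullet_ku\ne0 .
\end{equation}
When this holds, $\ell(\zeta u)-\ell(u)=|\bmm_\zeta|$.
This proves (a), with $\lu(\zeta)=|\bmm_\zeta|$.

Next we claim that
\begin{equation}\label{div}
 \eta\preceq\zeta\quad\iff\quad
 \bmm_\zeta\equiv\bx\,\bmm_\eta\ \text{ for some }\bx\in\Mon.
\end{equation}
If $u\le_k\eta u\le_k\zeta u$, choose $\bx$ with
$\bx\bullet_k\eta u=\zeta u$.
Then $(\bx\,\bmm_\eta)\bullet_ku=\zeta u$, so
$\bx\,\bmm_\eta\equiv\bmm_\zeta$.
Conversely, suppose $\bmm_\zeta\equiv\bx\,\bmm_\eta$.
If $u\le_k\zeta u$, then $\bx\bullet_k(\bmm_\eta\bullet_ku)\ne0$
by~\eqref{key}.
Thus
\begin{equation}\label{every}
 u\le_k\eta u\le_k\zeta u\qquad
 \text{for all $u,k$ with }u\le_k\zeta u .
\end{equation}
Such $u,k$ exist by Lemma~\ref{exist}, and the claim follows.

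Lengths add in nonzero products.
So~\eqref{div} shows that $\preceq$ is a partial order with least element $1$
and rank function $\lu$, in which $\zeta$ covers $\eta$ exactly when
$\bmm_\zeta\equiv\bu{\alpha\beta}\bmm_\eta$ for some $\alpha<\beta$.
In that case $\zeta=(\alpha\;\beta)\eta$.

Identify $\Sym_\infty\cup\{0\}$ with $\Mon$ by $\zeta\mapsto\bmm_\zeta$ and
$0\mapsto0$.
We have just shown that $\hu{\alpha\beta}$ is left multiplication by
$\bu{\alpha\beta}$.
Hence $\hx$ is left multiplication by $\bx$, and $\hx1$ is $\bx$ itself.
This proves (b), (c), and (d), and it turns~\eqref{div} into the criterion
in~(e).
It also proves (f): a maximal chain of $[1,\zeta]_\preceq$ corresponds to the
word formed by the letters of its covers, written from right to left.

Finally, let $u\le_k\zeta u$.
If $\eta\preceq\eta'\preceq\zeta$, two applications of~\eqref{every} give
$u\le_k\eta u\le_k\eta'u\le_k\zeta u$.
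Conversely, these inequalities imply $\eta\preceq\eta'\preceq\zeta$ by
definition.
So $\eta\mapsto\eta u$ is an isomorphism from $[1,\zeta]_\preceq$ onto
$[u,\zeta u]_k$.
For $\eta\preceq\zeta$, it restricts to an isomorphism
$[\eta,\zeta]_\preceq\cong[\eta u,\zeta u]_k$.
The last interval is isomorphic to $[1,\zeta\eta^{-1}]_\preceq$, by the same
statement applied to $\eta u\le_k(\zeta\eta^{-1})\eta u$.
This completes~(e).
\end{proof}

By~\eqref{key}, the maximal chains of any nonempty interval $[u,w]_k$ are
given by the words representing $\bmm_{wu^{-1}}$, so any two are joined by
moves.
To write one down, remove bridges one at a time.
For $\zeta=(5,4,2,1,3)$, choosing the smallest bridge at each step gives
$\bmm_\zeta\equiv\bu{34}\bu{23}\bu{45}\bu{14}$.

\section{An open problem}

Colmenarejo and Mayers~\cite{CM} found relations among the analogous
operators for the quantum $k$-Bruhat order, and conjectured that their list
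is complete.
It includes relations of arbitrary length, so Section~2 does not apply as it
stands.

\begin{prob}
Find analogues of Lemmas~\ref{runs} and~\ref{exchange} for the quantum
$k$-Bruhat order.
\end{prob}

\end{document}
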